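\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cnt}{\mathsf{cnt}}

\title{Finding a majority element takes $7n/6-\Theta(\sqrt n)$ comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Any two of $n$ colored balls can be tested for having the same color. The task is to point to a ball whose color is shared by more than half of the balls, or to report that there is none. For randomized algorithms that never err, the optimal expected number of tests is known to lie between $7n/6-O(n^{99/100})$ and $7n/6+O(n^{9/10})$. We improve both bounds and show that it is $7n/6-\Theta(\sqrt n)$. More generally, if the algorithm may err with probability $n^{-\gamma}$, for any $\gamma\ge1$, then the optimum is $7n/6-\Theta(\sqrt n+n/\gamma)$.
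\end{abstract}

\section{Introduction}

The majority vote algorithm of Boyer and Moore~\cite{BM} makes two passes over a list of $n$ items. The first pass selects the only item that could occur more than $n/2$ times, and the second counts its occurrences. Items are only ever tested for equality, so one may think of them as colored balls and ask how many comparisons of colors are needed. Boyer and Moore use at most $2n$. Fischer and Salzberg~\cite{FS} showed that the deterministic optimum is $\lceil 3n/2\rceil-2$.

Randomization helps. Gawrychowski, Suomela and Uzna\'nski~\cite{GSU} designed a Las Vegas algorithm that uses $7n/6+O(n^{9/10})$ comparisons, and proved a lower bound of $1.019n$. They conjectured that $7/6$ is the right constant and asked about Monte Carlo algorithms. Qin, Sun and Wan~\cite{QSW} recently confirmed the conjecture with a lower bound of $7n/6-O(n^{99/100})$. These results leave open both the order and the sign of the second term.

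The problem is easier under the promise that there are only two colors. The deterministic optimum is then $n$ minus the number of ones in the binary expansion of $n$~\cite{SW}. On a uniformly random input it is $2n/3-\Theta(\sqrt n)$~\cite{ARS}, and $2/3$ is also the constant for randomized algorithms with vanishing error~\cite{HKM,KST,Chr}.

\paragraph{Model.} The number of colors is unrestricted, and the coloring is fixed before the algorithm makes its random choices. The \emph{cost} of a run is its number of comparisons. Among algorithms that err with probability at most $\varepsilon$ on every input, $R_\varepsilon(n)$ denotes the least possible worst-case expected cost. Thus $R_0(n)$ is the Las Vegas complexity.

\paragraph{Contributions.} We prove that for all large $n$ and all $\gamma\ge1$,
\[
R_0(n)=\tfrac76n-\Theta(\sqrt n)
\qquad\text{and}\qquad
R_{n^{-\gamma}}(n)=\tfrac76n-\Theta\bigl(\sqrt n+n/\gamma\bigr),
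\]
with absolute implied constants. The upper bounds are Theorems~\ref{thm:lv} and~\ref{thm:mc}, and the lower bound is Theorem~\ref{thm:lower}. In particular, fewer than $7n/6$ comparisons suffice in expectation on every input. For errors of at most $1/n$, the constant $7/6$ remains correct exactly when the error is superpolynomially small.

The term $\sqrt n$ arises as follows. Suppose that there are two colors whose counts differ by $d$. The algorithm of~\cite{GSU} merges balls into ever larger blocks until it has a candidate for the majority, and then verifies the candidate. Each block that is still unmerged when the candidate is chosen correctly saves $1/6$ of a comparison. There are two ways to choose early. We can keep about $d^2$ balls out of the merging, since they rarely change the winner. Or we can stop when the blocks have size about $d$, leaving about $n/d^2$ of them, since the parity of their number then reveals the winner. The saving $d^2+n/d^2$ is least at $d=n^{1/4}$. Our algorithm obtains it without knowing $d$ and in the presence of further colors. Our lower bound shows that no algorithm saves more, up to a constant factor.

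Several ingredients come from earlier work. Merging blocks of equal size is the idea of Matula's tournament algorithm (see~\cite{Kle}). The initial sampling and the treatment of inputs far from balanced follow~\cite{GSU}, and our potential function extends the credits $1/6$ and $1/2$ used in the lower bound there. Conditioning a random binary input on a small margin, and using a pool of components to hide the majority color, appear in~\cite{QSW}. The Littlewood--Offord lemma was applied to majority problems in~\cite{Chr,GSU}.

\section{Preliminaries}

The set of balls is $M=\{1,\dots,n\}$, and $n$ is assumed to be large. As in~\cite{GSU}, \emph{w.v.h.p.}\ means with probability $1-\exp(-\Omega(\log^2n))$. We use the following standard results.

\begin{lemma}[Hoeffding~\cite{Hoe}]\label{lem:hoe}
A sum of $m$ values drawn uniformly, with or without replacement, from a list of numbers in $[-1,1]$ exceeds its mean by $t$ or more with probability at most $e^{-t^2/(2m)}$. The same holds for falling short of the mean.
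\end{lemma}

\begin{lemma}[random matching]\label{lem:match}
Order at most $n$ items uniformly at random and match them consecutively. Let $f$ count those of the first $k$ matched pairs that have some fixed property. Then $\PP(|f-\E f|\ge t)\le2e^{-t^2/(8n)}$.
\end{lemma}

\begin{proof}
Swapping two items changes $f$ by at most $2$. Expose the order item by item and apply Azuma's inequality~\cite{McD}.
\end{proof}

\begin{lemma}[Littlewood--Offord, Erd\H{o}s~\cite{Erd}]\label{lem:lo}
Let $\xi_1,\dots,\xi_N$ be independent uniform signs and let $\delta_1,\dots,\delta_N\ge1$. Then $\sum_l\xi_l\delta_l$ lies in any given interval of length $\ell\ge1$ with probability $O(\ell/\sqrt N)$.
\end{lemma}

\begin{lemma}[Berry--Esseen~\cite{Fel}]\label{lem:be}
Consider a sum of independent variables, each within $b$ of its mean, with total variance $V>0$. The probability that it lies in a given interval differs by $O(b/\sqrt V)$ from that for a normal variable with the same mean and variance.
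\end{lemma}

\section{Algorithm}

The \emph{surplus} of a color $c$ in a set of balls is the number of balls of color $c$ minus the number of other balls. Thus $c$ is the majority color exactly when its surplus in $M$ is positive. We write $n_c$ for the number of balls of color $c$.

A \emph{block} is a set of balls known to share a color. Blocks are compared through arbitrary members. A \emph{round} takes blocks of a common size, matches them uniformly at random, and compares the matched blocks. Two blocks of the same color are united and proceed to the next round. Two blocks of different colors are put aside as a \emph{mixed pair}. If one block is unmatched, it becomes a \emph{leftover} and takes no part in later rounds.

Procedure $\textsc{pair}(A,j)$ performs $j$ rounds starting from the singletons of $A$, and $\textsc{pair}(A)$ continues until no block proceeds. The sizes of the leftovers of one call are distinct powers of two. So there are $O(\log n)$ of them, and the largest has more balls than the others together.

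Blocks outside mixed pairs are \emph{free}. A mixed pair is \emph{small} if it consists of two singletons, and it \emph{misses} $c$ if neither block has color $c$. The surplus of $c$ in a mixed pair is zero, unless the pair misses $c$, in which case it is minus the number of balls in the pair.

A small sample decides between three situations: no color is frequent (\textsc{light}), two colors each cover almost exactly half of the balls (\textsc{balanced}), or neither (\textsc{heavy}). Only \textsc{balanced} comes close to $7n/6$. The parameters are $\eta=n^{-1/5}$, a large absolute constant $K$, the power of two $L=2^j$ in $[K^2n^{1/4},2K^2n^{1/4})$, and
\[
(m_1,\theta_1)=(\lfloor\sqrt n\rfloor,\,Kn^{1/4}),\qquad
(m_2,\theta_2)=(\lfloor n^{0.9}\rfloor,\,n^{0.47}).
\]

\paragraph{\textsc{majority}.}
Draw $\lceil\log^2n\rceil$ random balls and keep one of each color. Estimate the frequency of each kept color by comparisons with $\lceil n^{0.45}\rceil$ random balls. Let $v_1,v_2$ be the kept balls with the largest estimates $q_1\ge q_2$, where $q_2=0$ if only one ball is kept. If $q_1\le0.46$, run \textsc{light}. If $q_1,q_2\in[\frac12-\eta,\frac12+\eta]$, run \textsc{balanced}. Otherwise run \textsc{heavy}.

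\paragraph{$\textsc{finish}(v)$.} This procedure is given a guess $v$ once $M$ is divided into free blocks and mixed pairs.
\begin{enumerate}
\item Compare $v$ with every free block. Set $\cnt$ to the surplus of its color in the union of the free blocks.
\item If $\cnt<0$, the guess \emph{fails}. Run the first Boyer--Moore pass over the balls of the free blocks, block by block, which takes one comparison per block. Replace $v$ by the resulting candidate and recompute $\cnt$.
\item While $\cnt>0$, \emph{scan} the mixed pairs, with the small ones last and in uniformly random order. To scan a pair, compare $v$ with a random one of its blocks and, if they differ, with the other block. If both differ from $v$, subtract the number of balls in the pair from $\cnt$.
\item Return $v$ if $\cnt>0$. Otherwise report that there is no majority.
\end{enumerate}

\paragraph{\textsc{light}.} Run $\textsc{pair}(M)$ and then $\textsc{finish}(v)$, with $v$ from the largest free block (or arbitrary, if there is none). This guess cannot fail.

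\paragraph{\textsc{heavy}.} Compare $v_1$ with all other balls and let $c$ be its color. If $n_c>n/2$, return $v_1$. Otherwise match the balls of other colors at random and compare the matched pairs in random order. Report no majority as soon as $k=\lceil n/2-n_c\rceil$ pairs are found unequal. If the pairs run out, use the Boyer--Moore algorithm on $M$.

\paragraph{\textsc{balanced}.} Run one of \textsc{parity}, $\textsc{holdout}(m_1,\theta_1)$ and $\textsc{holdout}(m_2,\theta_2)$, chosen uniformly at random.

\paragraph{\textsc{parity}.} Run $\textsc{pair}(M,j)$. If there is no leftover, run $\textsc{finish}(v_1)$. Otherwise compare the largest leftover with $v_1$. Put $(v,v')=(v_1,v_2)$ if they agree and $(v,v')=(v_2,v_1)$ if not. Run $\textsc{finish}(v)$ if the number of free blocks of size $L$ is even, and $\textsc{finish}(v')$ if it is odd.

\paragraph{$\textsc{holdout}(m,\theta)$.} Choose a uniformly random set $A$ of $m$ balls and run $\textsc{pair}(M\setminus A)$. Compute the surpluses of the colors of $v_1$ and $v_2$ in the union of its leftovers. If that of $v_i$ is at least $\theta$, then \emph{bet}: treat the balls of $A$ as $m$ more free blocks and run $\textsc{finish}(v_i)$. Otherwise run $\textsc{pair}(A)$ and then $\textsc{finish}(v_1)$.

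\begin{lemma}
Procedure \textsc{majority} is always correct and always has cost $O(n)$.
\end{lemma}

\begin{proof}
The cost bound is clear. No color has positive surplus in a mixed pair, so a majority color has positive surplus in the free blocks. After step 2 of \textsc{finish}, no color other than that of $v$ has positive surplus there. Throughout step 3, $\cnt$ is an upper bound on the surplus of this color in $M$, and it is exact once all pairs are scanned. Hence \textsc{finish} is correct. In \textsc{heavy}, $k$ disjoint unequal pairs show that each color other than $c$ has at most $n-n_c-k\le n/2$ balls.
\end{proof}

\begin{lemma}\label{lem:scan}
Condition on everything before step 3 of \textsc{finish}. Let $c$ be the color of $v$, let $h=\lfloor n/2-n_c\rfloor$, and let $H$ small pairs miss $c$. Suppose $h\ge0$. If $H\le h$, no small pair is scanned. Otherwise each is scanned with probability at most $1-h/H$.
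\end{lemma}

\begin{proof}
When only small pairs remain and $t$ of them miss $c$, we have $\cnt=2n_c-n+2t$, which is positive only if $t>h$. So a small pair is scanned only if fewer than $H-h$ small pairs that miss $c$ precede it. The number preceding it is uniform on $\{0,\dots,H-1\}$ or on $\{0,\dots,H\}$.
\end{proof}

\subsection{Inputs far from balanced}

The sampling costs $o(\sqrt n)$. Call the sample \emph{good} if every color of frequency at least $1/10$ is kept and all estimates are within $n^{-0.22}=o(\eta)$ of the truth. By Lemma~\ref{lem:hoe}, this holds w.v.h.p.

\begin{lemma}\label{lem:far}
If a good sample leads to \textsc{light} or \textsc{heavy}, the expected cost is at most $1.16n+o(n)$.
\end{lemma}

\begin{proof}
\textsc{light}. All frequencies are at most $0.461$. The first round costs at most $n/2$. Suppose it produces $X$ blocks of size two. A later equal comparison removes one block. A later unequal comparison removes two blocks and costs at most $3$, counting the scan of the pair. A free block costs $1$ in step 1. So everything after the first round, except scanning small pairs, costs at most $\frac32X+1$.

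Let $c$ be the color of $v$, let $p$ be its frequency, and let $Q$ be the sum of the squares of the other frequencies. Apply Lemma~\ref{lem:match} to all colors at once. W.v.h.p., up to errors of $o(n)$, we have $X=(p^2+Q)n/2$, the number of small pairs containing $c$ is $p(1-p)n$, and $H=((1-p)^2-Q)n/2$. Hence $H-h=(p^2-Q)n/2+o(n)$, while $h\ge0.03n$.

If $Q\ge p^2$, then by Lemma~\ref{lem:scan} we scan $o(n)$ small pairs in expectation. The total is below $n$, because $p^2+Q\le0.461$. Now let $Q<p^2$. A scan costs $3/2$ in expectation if the pair contains $c$, and $2$ otherwise. Up to $o(n)$, the expected total is therefore at most $n$ times
\[
\frac12+\frac34(p^2+Q)+\frac{p^2-Q}{(1-p)^2-Q}\Bigl(\frac32p(1-p)+(1-p)^2-Q\Bigr)
\le\frac12+\frac74p^2+\frac{3p^3}{2(1-p)}<1.15 .
\]

\textsc{heavy}. Let $p\ge0.46-o(1)$ be the frequency of the color of $v_1$. We may assume $p\le\frac12$. Let $p'$ be the largest other frequency, and put $u=1-p$, $r=u-p'$ and $t=\frac12-p$. Since \textsc{balanced} was not chosen, $q_2<\frac12-\eta$, so $r\ge\eta-o(\eta)$. Also $p'\le p+o(\eta)$, so $r\ge 2t-o(\eta)$. Together these give $r\ge(2-o(1))t$.

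A matched pair is unequal with some probability $\rho\ge\max(r/u,\,2p'r/u^2)$. In particular $\rho=\Omega(\eta)$. If $r\ge u/2$, then $t/\rho\le2t<0.1$. Otherwise, as $r(u-r)$ increases on $[0,u/2]$ and $u-2t=p$, we have $p'r\ge(2-o(1))tp$. Then
\[
t/\rho\le(1+o(1))\frac{(1-p)^2}{4p}<0.159 .
\]
So the expected number of unequal pairs among the first $\lfloor0.16n\rfloor$ is at least $k+\Omega(\eta n)$. By Lemma~\ref{lem:match}, w.v.h.p.\ there are at least $k$.
\end{proof}

\subsection{Nearly balanced inputs}

Fix a good sample that leads to \textsc{balanced}. The colors of $v_1$ and $v_2$ are the \emph{main} colors, and all others are \emph{rare}. Name the main colors $1$ and $2$ so that $n_1\ge n_2$, and put
\[
\Delta=n_1-n_2,\qquad s=n-n_1-n_2,\qquad\lambda=\Delta+s=O(n^{4/5}).
\]
The \emph{gain} of a procedure is $7n/6$ minus its expected cost.

\begin{lemma}\label{lem:rounds}
In each of the three procedures, let $N_=$ and $N_{\ne}$ count the equal and unequal comparisons made in rounds. Then $\E[N_{\ne}-N_=]\le O(s+\log n)$. Moreover, in $\textsc{pair}(M,i)$:
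\begin{enumerate}
\item[(a)] the numbers of free balls of the two main colors always differ by at most $\lambda$;
\item[(b)] the final number $N_i$ of free blocks of size $2^i$ satisfies $|\E N_i-n/4^i|\le2\lambda/2^i+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a round on $N\ge2$ blocks of size $2^i$, of which $t\le s/2^i$ are rare and $a,b$ have the main colors. A matched pair is equal with probability at least
\[
\frac{a(a-1)+b(b-1)}{N^2}\ge\frac12-\frac{t+1}N .
\]
So the round adds at most $t+1$ to $N_{\ne}-N_=$ in expectation. Summing over the rounds proves the first claim.

A mixed pair changes the difference in (a) only if it contains a rare block, and then by at most the size of that block. This proves (a).

The earlier leftovers have fewer than $2^i$ balls in total, so (a) shows that no color has more than $N/2+\lambda/2^i+1$ blocks in the round. The expected number of equal pairs is at most half of this. By the display, it is at least $N/4-t/2-1$. So it is within $\lambda/2^{i+1}+1$ of $N/4$, which is also true for $N\le1$. Now (b) follows by induction.
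\end{proof}

\begin{lemma}\label{lem:gain}
Let $B$ be the number of free blocks when \textsc{finish} is called, and let $W$ be the number of mixed pairs that it does not scan. The gain of each of the three procedures is at least
\[
\tfrac16\E B-2\,\E\bigl[B\cdot\mathbf 1_{\text{the guess fails}}\bigr]+\tfrac32\E W-O(s+\log n).
\]
\end{lemma}

\begin{proof}
At most $s$ scanned pairs miss the color of $v$. Indeed, if this color is main, each such pair contains a rare block. If it is rare, $\cnt$ is at most $s$ when step 3 starts, and each such pair lowers it. So step 3 has expected cost at most $\frac32\E[N_{\ne}-W]+s/2$. Step 1 costs $B$, step 2 costs at most $2B$ if the guess fails, and choosing the guess costs $O(\log n)$. Since $n=B+N_=+2N_{\ne}$,
\begin{equation}\label{eq:nominal}
N_=+N_{\ne}+B+\tfrac32N_{\ne}=\tfrac76n+\tfrac16(N_{\ne}-N_=)-\tfrac16B ,
\end{equation}
and Lemma~\ref{lem:rounds} completes the proof.
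\end{proof}

\begin{lemma}\label{lem:parity}
The gain $G_0$ of \textsc{parity} satisfies:
\begin{enumerate}
\item[(a)] $G_0\ge-2n/L^2-O(\lambda+\log n)$;
\item[(b)] if $\lambda<L$, then $G_0\ge n/(6L^2)-o(\sqrt n)$;
\item[(c)] if $\lambda\ge L$ and $\Delta<s/2$, then $G_0=\Omega(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:rounds} gives $\E B=n/L^2\pm O(\lambda+\log n)$, so (a) follows from Lemma~\ref{lem:gain}.

(b) A rare block can be free only if, in the first round, a rare ball is unmatched or is matched with a rare ball. This has probability $O(s^2/n)=O(n^{-1/2})$. Since $B=O(n^{3/4})$ always, this event contributes $o(\sqrt n)$. It remains to show that the guess does not fail when no rare block is free.

In that case the two main colors have opposite surpluses in the free blocks, of absolute value at most $\lambda<L$. If there is no leftover, these are multiples of $L$, hence zero. Otherwise the color of the largest leftover has surplus $kL+\ell$. Here $\ell\in(0,L)$ is its surplus in the leftovers, and $k$ has the parity of the number of free blocks of size $L$. From $|kL+\ell|<L$ we get $k\in\{0,-1\}$. So this color has positive surplus if that number is even, and the other main color has positive surplus if it is odd. This is the guess that \textsc{parity} makes.

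(c) We have $s>2L/3$. Use the notation of Lemma~\ref{lem:scan}. If $c$ is main, then $H\le s$ and $h\ge\lfloor(s-\Delta)/2\rfloor\ge s/5$. If $c$ is rare, then $H\le n/2$ and $h\ge n/5$. In both cases each small pair stays unscanned with probability at least $1/5$. By Lemma~\ref{lem:rounds} there are $n/4-o(n)$ small pairs in expectation, so $\E W=\Omega(n)$.
\end{proof}

\begin{lemma}\label{lem:holdout}
For $i=1,2$, the gain $G_i$ of $\textsc{holdout}(m_i,\theta_i)$ satisfies:
\begin{enumerate}
\item[(a)] $G_i\ge-2m_i-O(s+\log n)$;
\item[(b)] if $\lambda\le n^{0.48}$, then $G_i\ge-4m_i\exp(-\theta_i^2/(8m_i))-o(\sqrt n)$;
\item[(c)] if $\Delta\ge s/2$ and $\Delta\ge2\theta_i$, then $G_i\ge m_i/7-O(s+\log n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $i$. With a bet $B=m+O(\log n)$, and without one $B=O(\log n)$. By Lemma~\ref{lem:gain},
\[
G\ge\tfrac m6\,\PP(\text{bet})-2m\,\PP(\text{bet and fail})-O(s+\log n),
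\]
which gives (a).

(b) A bet can fail only if some main color has surplus below $-\theta$ in $A$. For each main color the mean of this surplus is at least $-\lambda m/n\ge-\theta/2$. Apply Lemma~\ref{lem:hoe}.

(c) Let $Y$ count the small pairs of $\textsc{pair}(M\setminus A)$ formed by a rare ball and a ball of color $2$. Since $m,\lambda=o(n)$, a given rare ball is in such a pair with probability $\frac12+o(1)$, and two given rare balls both are with probability $\frac14+o(1)$. So $\E Y=s/2+o(s)$ and $\operatorname{Var}Y\le s+o(s^2)$. As $s\le2\Delta$ and $\Delta\to\infty$, Chebyshev's inequality gives $Y\ge s/2-\Delta/8$ with probability $1-o(1)$.

These pairs miss color $1$. So the surplus of color $1$ in the leftovers and $A$ together is then at least $\Delta-s+2Y\ge3\Delta/4$. Its surplus in $A$ has mean at most $\Delta m/n=o(\Delta)$. By Lemma~\ref{lem:hoe}, it is at most $\Delta/4$ except with probability $\exp(-\Delta^2/(50m))\le\exp(-2K^2/25)$.

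When both events hold, the surplus of color $1$ in the leftovers is at least $\Delta/2\ge\theta$. So we bet on color $1$, and the guess does not fail. For large $K$ this has probability at least $0.99$, and $0.99/6-0.02>1/7$.
\end{proof}

\begin{theorem}\label{thm:lv}
On every input, \textsc{majority} has expected cost at most $\frac76n-\Omega(\sqrt n)$.
\end{theorem}

\begin{proof}
Samples that are not good contribute $o(1)$, and the sampling costs $o(\sqrt n)$. In view of Lemma~\ref{lem:far}, it suffices to show that $G_0+G_1+G_2=\Omega(\sqrt n)$. We use Lemmas~\ref{lem:parity} and~\ref{lem:holdout}. If $\lambda\le n^{0.48}$, then $G_2\ge-o(\sqrt n)$, because $\theta_2^2/m_2\ge n^{0.04}$. Also, $\Delta\ge s/2$ implies $\Delta\ge\lambda/3$.
\begin{enumerate}
\item If $\lambda<L$, the sum is at least $\bigl(\frac1{24K^4}-4e^{-K^2/8}-o(1)\bigr)\sqrt n$.
\item If $L\le\lambda\le n^{0.48}$ and $\Delta\ge s/2$, then $\Delta\ge2\theta_1$, and the sum is at least $\bigl(\frac17-\frac2{K^4}-o(1)\bigr)\sqrt n$.
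\item If $\lambda>n^{0.48}$ and $\Delta\ge s/2$, then $\Delta\ge2\theta_2$, and the sum is at least $n^{0.9}/7-O(n^{0.8})$.
\item If $\lambda\ge L$ and $\Delta<s/2$, the sum is at least $\Omega(n)-O(n^{0.9})$.
\end{enumerate}
For a large constant $K$, each of these is $\Omega(\sqrt n)$.
\end{proof}

\subsection{Allowing a small error}

Let $1\le\gamma\le\sqrt n$ and $g=100\lceil\gamma+2\rceil$. A ball that probably has the color of $v$ can stand in for $v$ in later scans. Those scans then test the ball at no extra cost.

\paragraph{\textsc{shortcut}.} Proceed as in \textsc{light}, and let $c$ be the color of $v$. Give the small pairs their random order and random orientations in advance. Suppose that there are at least $n/5$ small pairs, that \textsc{finish} has scanned the first half of them without stopping, and that at most $n^{0.85}$ of these missed $c$. In that case only, cut the remaining pairs into consecutive groups of $g$. Scan the fewer than $g$ excess pairs as usual, and handle each group as follows.
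\begin{enumerate}
\item Let $(x,x')$ be its first pair. Compare $v$ with $x$. If they agree, scan the rest of the group as usual.
\item Otherwise, for each further pair $(y,y')$, compare $x'$ with $y$ and, if they differ, compare $v$ with $y'$. The pair has \emph{type 1} if the first comparison is equal, and \emph{type 2} if the second is.
\item If all further pairs have a type and each type occurs at least $g/4$ times, \emph{accept} the group, that is, assume that none of its pairs misses $c$.
\item If the group is not accepted, compare $v$ with $x'$. If they agree, we know which pairs miss $c$. If they differ, scan the group again as usual.
\end{enumerate}
Update $\cnt$ accordingly and answer as in \textsc{finish}.

\begin{lemma}\label{lem:error}
On every input, \textsc{shortcut} errs with probability at most $n^{-\gamma}$.
\end{lemma}

\begin{proof}
An error requires an accepted group in which $x'$ has a color $c'\ne c$. Call a color $c$ \emph{risky} if some $c'\ne c$ has both $n_{c'}\ge n^{0.95}$ and $n-n_c-n_{c'}\ge n^{0.95}$. For a risky $c$, the first round matches at least $n^{0.9}$ balls of color $c'$ with balls of neither color, in expectation. By Lemma~\ref{lem:match}, except with probability $\exp(-\Omega(n^{0.8}))$, every risky color is missed by at least $n^{0.9}/2$ small pairs. By Lemma~\ref{lem:hoe}, with a similar exception, more than $n^{0.85}$ of those missing a risky $c$ lie in the first half. So groups are used with a risky $c$ with probability $\exp(-\Omega(n^{0.8}))\le n^{-\gamma-1}$.

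Now condition on an outcome of $\textsc{pair}(M)$ with at least $n/5$ small pairs and with $c$ not risky. Fix a group, and condition on its oriented first pair, with $x'$ of color $c'\ne c$. A pair of type 1 contains a ball of color $c'$. A pair of type 2 contains a ball of neither color. So acceptance requires $g/4$ further pairs of the group to come from a fixed set of fewer than $n^{0.95}$ pairs. This has probability at most $2^g(6n^{-0.05})^{g/4}\le n^{-g/100}\le n^{-\gamma-2}$. There are fewer than $n$ groups, so the total error is at most $2n^{-\gamma-1}$.
\end{proof}

\begin{theorem}\label{thm:mc}
For all $\gamma\ge1$ we have $R_{n^{-\gamma}}(n)\le\frac76n-\Omega(\sqrt n+n/\gamma)$.
\end{theorem}

\begin{proof}
For $\gamma>\sqrt n$, use Theorem~\ref{thm:lv}. Otherwise modify \textsc{majority} so that, with probability $1/2$, it runs \textsc{shortcut} in place of \textsc{balanced}. Lemma~\ref{lem:error} bounds the error, whether or not the sample is good. We claim that after a good sample, \textsc{shortcut} has gain at least $\Omega(n/\gamma)-O(s+\log n)$.

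As in Lemma~\ref{lem:rounds}, the quantity~\eqref{eq:nominal} has expectation at most $7n/6+O(s+\log n)$. By Lemma~\ref{lem:match}, w.v.h.p.\ there are at least $n/5$ small pairs. Condition on such an outcome of $\textsc{pair}(M)$. If $c$ is rare, \textsc{finish} stops after at most $2s$ scans, and the cost is below~\eqref{eq:nominal} by $\Omega(n)$.

If $c$ is main, compare our run with the run that scans every mixed pair as usual, with the same orientations. The expected cost of that run exceeds~\eqref{eq:nominal} by at most $s/2$. As at most $s\le n^{0.85}$ pairs miss $c$, our run either uses the groups or stops before them. Stopping saves at least one comparison per group. If the groups are used, a group whose first pair contains $c$ costs the same in both runs, except that we save one comparison if it is accepted. A group whose first pair misses $c$ costs at most $2g$ more, and the expected number of such groups is at most $s/g$.

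There are $\Omega(n/\gamma)$ groups, and all but at most $s$ of them have no pair that misses $c$. For each of these, the orientations lead to acceptance with probability at least $1/3$, by Lemma~\ref{lem:hoe}. This proves the claim.

By the proof of Theorem~\ref{thm:lv}, \textsc{balanced} has gain $\Omega(\sqrt n)$, and gain $\Omega(n^{0.9})$ if $\lambda>n^{0.48}$. In both cases this absorbs the term $O(s+\log n)$. So the average of the two gains is $\Omega(\sqrt n+n/\gamma)$. Lemma~\ref{lem:far} covers the other branches.
\end{proof}

\section{Lower bound}

Let $\sigma_0\le\sigma\le n^{1/4}$, where $\sigma_0$ is a large absolute constant. A binary input is a vector $x\in\{+1,-1\}^n$, and we put $S=\sum_ix_i$. We write $\PP_0$ and $\E_0$ for the uniform distribution. We write $\PP$ and $\E$ for the uniform distribution conditioned on $0<S\le\sigma$, under which the positive color is the majority. The condition has probability
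\[
Z=\PP_0(0<S\le\sigma)=\Theta(\sigma/\sqrt n).
\]
Until the proof of Theorem~\ref{thm:lower}, we fix a deterministic algorithm that never repeats a comparison. It need not be correct.

The \emph{history} is the sequence of answers so far. A \emph{component} is a connected component of the graph of all comparisons made. A \emph{class} is a connected component of the graph of equal comparisons. A component is \emph{monochromatic} if all its balls have the same sign, in which case it is a single class. Otherwise it is \emph{dichromatic}. The \emph{imbalance} of a component $C$ is $|\sum_{i\in C}x_i|$.

The history determines the signs in each component up to a common flip. Under $\PP_0$, given the history, these flips are independent and uniform.

\subsection{A potential function}

Give each monochromatic component weight $7/6$. Give each dichromatic component weight $1/2$ plus the number of its positive classes. The total weight $\Phi$ starts at $7n/6$. Comparing balls $i$ and $j$ lowers it by the following amount.
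\begin{center}
\begin{tabular}{ll}
components of $i$ and $j$ & decrease of $\Phi$\\ \hline
the same component & at most $1$\\
distinct, both monochromatic & $1+\frac16x_ix_j$\\
$i$ monochromatic, $j$ dichromatic & $\frac76-\mathbf 1[x_i=+1,\ x_j=-1]$\\
distinct, both dichromatic & $\frac12+\mathbf 1[x_i=x_j=+1]$
\end{tabular}
\end{center}
Call a comparison between distinct components \emph{critical} if one of them is monochromatic or both have nonzero imbalance. Call it \emph{fair} if, under $\PP$ and given the history, each of the four values of $(x_i,x_j)$ has probability at least $1/6$.

\begin{lemma}\label{lem:potential}
Let $D$ be the sum of $x_ix_j$ over the comparisons between distinct monochromatic components. Let $U$ be the number of critical comparisons that are not fair, and let $k_+$ be the final number of positive classes. The expected cost is at least
\[
\tfrac76n-\tfrac16\E D-\tfrac12\E U-O(\sqrt n+\E k_+).
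\]
\end{lemma}

\begin{proof}
In the last two rows of the table, the decrease is at most $3/2$. Its conditional expectation is at most $1$ if the comparison is fair. This also holds if the comparison is not critical. Indeed, flipping a component of imbalance zero preserves $S$, so one of $x_i,x_j$ is then uniform. Summing over all comparisons, the expected cost is at least $\frac76n-\E\Phi_{\rm final}-\frac16\E D-\frac12\E U$.

If $\mu$ monochromatic components remain at the end, then $\Phi_{\rm final}\le\frac76\mu+\frac32k_+$. Consider the event that $\mu\ge\sqrt n$ and fewer than $\mu/4$ of them are positive. By Lemma~\ref{lem:hoe} it has $\PP_0$-probability at most $e^{-\sqrt n/8}$, and hence $\PP$-probability at most $e^{-\sqrt n/8}/Z$. So $\E\mu\le\sqrt n+4\E k_++o(1)$.
\end{proof}

\begin{lemma}\label{lem:bias}
$\E D\le O(\sqrt n)$.
\end{lemma}

\begin{proof}
The number of monochromatic components never increases. For $1\le k\le\lceil\log_2n\rceil$, let $D_k$ collect the terms of $D$ that arise while this number is in $(2^{k-1},2^k]$. There are at most $2^k$ such terms, and under $\PP_0$ each is a uniform sign given the past. Therefore $\E_0\exp(2^{-k/2}D_k)\le e^{1/2}$.

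Stop when the number first becomes at most $2^{k-1}$, or when the algorithm ends. The stopped history determines $D_k$, and at least $2^{k-1}-1$ monochromatic components remain. By Lemma~\ref{lem:lo}, the ratio of the probabilities of this history under $\PP$ and $\PP_0$ is
\[
\PP_0(0<S\le\sigma\mid\text{history})/Z=O\bigl(\sqrt{n/2^k}\bigr).
\]
Jensen's inequality gives $\exp(2^{-k/2}\E D_k)=O(\sqrt{n/2^k})$. That is, $\E D_k\le2^{k/2}\bigl(O(1)+\frac12\ln(n/2^k)\bigr)$. These bounds sum to $O(\sqrt n)$.
\end{proof}

\subsection{Almost all critical comparisons are fair}

We first show that a sum of many small signed terms has a locally flat distribution, even far from its mean.

\begin{lemma}\label{lem:flat}
There is an absolute constant $\kappa\in(0,\frac12)$ with the following property. Let $T=\sum_l\xi_l\delta_l$, where the $\xi_l$ are independent uniform signs, $0<\delta_l\le\kappa\sigma$, and $V=\sum_l\delta_l^2\ge\sigma^2/\kappa^2$. Let $I,I'\subseteq[y-2\sigma,y+2\sigma]$ be intervals of length $\sigma$. Then:
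\begin{enumerate}
\item[(a)] $\PP_0(T\in I)=O(\sigma/\sqrt V)\,e^{-|y|/\sqrt V}$;
\item[(b)] if $|y|\le\kappa V/\sigma$, then $\PP_0(T\in I)\le\frac43\PP_0(T\in I')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|t|\le2\kappa/\sigma$, let $\PP^t$ have density $e^{tT}/\E_0e^{tT}$ with respect to $\PP_0$. Under $\PP^t$ the signs remain independent. The mean of $T$ is $\mu(t)=\sum_l\delta_l\tanh(t\delta_l)$. Its variance is $V_t=\mu'(t)=\sum_l\delta_l^2/\cosh^2(t\delta_l)$, which lies in $[V/2,V]$ because $|t\delta_l|\le\frac12$. On $I$ we have $|tT-ty|\le4\kappa$, so
\begin{equation}\label{eq:tilt}
\PP_0(T\in I)=e^{O(\kappa)}\,e^{-ty}\,\E_0[e^{tT}]\;\PP^t(T\in I).
\end{equation}
By Lemma~\ref{lem:be}, $\PP^t(T\in I)$ is within $O(\kappa\sigma/\sqrt V)$ of the mass of $I$ under the normal distribution with mean $\mu(t)$ and variance $V_t$.

For (a), take $t=\pm1/\sqrt V$ with the sign of $y$. Then $\E_0e^{tT}\le e^{1/2}$ and $\PP^t(T\in I)=O(\sigma/\sqrt V)$.

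For (b), since $\mu(0)=0$ and $\mu'\ge V/2$, there is an admissible $t$ with $\mu(t)=y$. The normal density on $I$ is then $(1+O(\kappa^2))/\sqrt{2\pi V_t}$. So $\PP^t(T\in I)=(1+O(\kappa))\,\sigma/\sqrt{2\pi V_t}$, and the same holds for $I'$. By~\eqref{eq:tilt}, the ratio of the two probabilities in (b) is $1+O(\kappa)$. This is at most $4/3$ for small $\kappa$.
\end{proof}

Put $a=\kappa\sigma$. We take $\sigma_0\ge1/\kappa$, so that $a\ge1$. A component is \emph{large} if its imbalance is at least $a$.

\begin{lemma}\label{lem:large}
Except with $\PP$-probability $\exp(-\Omega(\sqrt n))$, there are never more than $3n/a^2$ large components, and at most $3n/a^2$ comparisons join two large components.
\end{lemma}

\begin{proof}
Let $f(\delta)=\cosh(\min(\delta/a,1))$. Let $J$ count the comparisons so far that joined two large components. Let $\Psi$ be $(\cosh1)^J$ times the product of $f$ over the imbalances of all components.

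Under $\PP_0$, joining imbalances $\delta$ and $\delta'$ gives $\delta+\delta'$ or $|\delta-\delta'|$ with equal probability. If neither component is large, $\Psi$ does not increase in expectation, because $\cosh(\alpha+\beta)+\cosh(\alpha-\beta)=2\cosh\alpha\cosh\beta$. If one or both are large, $\Psi$ does not increase at all, because $1\le f\le\cosh1$.

So $\Psi$ is a positive $\PP_0$-supermartingale. It starts at $\cosh(1/a)^n\le e^{n/(2a^2)}$, and hence ever reaches $e^{n/a^2}$ with $\PP_0$-probability at most $e^{-n/(2a^2)}$. As $(\cosh1)^3>e$, both bounds hold unless this happens. Finally, divide by $Z$ and use $n/a^2\ge\sqrt n$.
\end{proof}

\begin{lemma}\label{lem:fair}
$\E U=O(n/\sigma^2)$.
\end{lemma}

\begin{proof}
Define the \emph{clock} as the number of monochromatic components plus the number of components with nonzero imbalance. It starts at $2n$, never increases, and drops at every critical comparison. So at most one critical comparison is made at each clock value.

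For an integer $u\ge30n/a^2$, let $A_u$ be the event that a critical comparison is made at clock value $u$, that it does not join two large components, and that at most $3n/a^2$ components are large at that time. By Lemma~\ref{lem:large}, the expected number of critical comparisons not covered by these events is $O(n/\sigma^2)$. We will show that
\begin{equation}\label{eq:unfair}
\PP(A_u\text{ holds and its comparison is not fair})=O\bigl(e^{-\kappa\sqrt u/(3\sigma)}\bigr).
\end{equation}
The sum over $u$ is $O(\sigma^2)$, and $\sigma^2\le n/\sigma^2$, so this proves the lemma.

Fix a history in $A_u$, just before the comparison of $i$ with $j$. By symmetry, assume that the component of $i$ is not large. Put $w=u/4$, and note that $w\ge n/a^2\ge\sigma^2/\kappa^2\ge a^2$. At least $u/2$ components have nonzero imbalance. So at least $u/2-3n/a^2-2\ge w$ components have imbalance in $[1,a)$ and contain neither $i$ nor $j$. Choose among them greedily a \emph{pool} whose squared imbalances sum to some $V\in[w,2w]$.

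Let $T$ be the sum of the signs in the pool. Let $dx_i$ be the sum over the component of $i$, where $d$ is determined by the history and $|d|<a$. Define $Y$ by
\[
S=dx_i+Yx_j+T .
\]
Under $\PP_0$, given the history, $x_i,x_j,Y,T$ are independent. Indeed, $Y$ is a constant plus $x_j$ times the sum over the remaining components, and that sum is symmetric. Given $x_i$, $x_j$ and $Y=y$, the condition $0<S\le\sigma$ says that $-x_jT$ lies in an interval of length $\sigma$ inside $[y-2\sigma,y+2\sigma]$. Also, $-x_jT$ has the same distribution as $T$.

Suppose that $|y|\le\kappa w/\sigma$. By Lemma~\ref{lem:flat}(b), under $\PP$ and given the history and $Y=y$, the four values of $(x_i,x_j)$ have probabilities within a factor $4/3$ of each other. Each of them is therefore at least $1/5$. So the comparison is fair unless $\PP(|Y|>\kappa w/\sigma\mid\text{history})>1/6$. By Markov's inequality and Lemma~\ref{lem:flat}(a), the left side of~\eqref{eq:unfair} is at most
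\begin{equation}\label{eq:tail}
6\,\PP\bigl(A_u,\ |Y|>\kappa w/\sigma\bigr)
\le\frac{O(\sigma/\sqrt w)}{Z}\;
\E_0\Bigl[\mathbf 1_{A_u}\,\mathbf 1_{|Y|>\kappa w/\sigma}\;e^{-|Y|/\sqrt{2w}}\Bigr].
\end{equation}

It remains to control the distribution of $Y$. Given the history and $Y$, Chebyshev's inequality gives $|T|\le2\sqrt w$ with $\PP_0$-probability at least $1/2$. In that case $|S|$ is within $3\sqrt w$ of $|Y|$. So for every $t$, Lemma~\ref{lem:lo} yields
\[
\PP_0\bigl(A_u,\ |Y|\in[t,t+\sqrt w]\bigr)\le2\,\PP_0\bigl(|S|\in[t-3\sqrt w,\,t+4\sqrt w]\bigr)=O\bigl(\sqrt{w/n}\bigr).
\]
Summing over $t=\kappa w/\sigma+k\sqrt w$ for $k=0,1,2,\dots$ bounds the expectation in~\eqref{eq:tail} by $O(\sqrt{w/n})\,e^{-\kappa\sqrt{w/2}/\sigma}$. Since $Z=\Theta(\sigma/\sqrt n)$ and $w=u/4$, this proves~\eqref{eq:unfair}.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\gamma\ge1$. Every algorithm that errs with probability at most $n^{-\gamma}$ on every input has expected cost at least $\frac76n-O(\sqrt n+n/\gamma)$ on some binary input. In particular, $R_0(n)\ge\frac76n-O(\sqrt n)$. This holds even if the inputs have at most three colors and the algorithm only has to decide whether a majority exists.
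\end{theorem}

\begin{proof}
We may assume $\gamma\le\sqrt n$, since replacing a larger $\gamma$ by $\sqrt n$ changes the bound only in its constant. We may also assume that $\gamma$ exceeds a large constant, since otherwise the bound is trivial. Put $r=\lfloor\gamma/4\rfloor$ and $\sigma=\min(r,n^{1/4})$.

Fix a binary input $x$ with $0<S\le\sigma$, and consider a run on $x$ that ends with $k_+>n/r+\sigma$. At least $\sigma$ positive classes then have fewer than $r$ balls. Choose some of them with total size in $[\sigma/2,2r]$, and give their balls a third color. No answer changes, so the same random choices produce the same run. But the new input has no majority, whereas $x$ has one.

Thus these random choices cause an error on one of the inputs obtained from $x$ by giving at most $2r$ balls the third color, where $x$ itself is included. There are at most $n^{2r}$ such inputs, so runs of this kind have probability at most $n^{2r-\gamma}\le1/n$. It follows that the expectation of $k_+$ over the random choices is at most $n/r+\sigma+1$.

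Now apply Lemmas~\ref{lem:potential}, \ref{lem:bias} and~\ref{lem:fair} for each outcome of the random choices, and average. On an input drawn from $\PP$, the expected cost is at least
\[
\tfrac76n-O\bigl(\sqrt n+n/\sigma^2+n/r\bigr)=\tfrac76n-O(\sqrt n+n/\gamma).
\]
Some fixed binary input has at least this expected cost.
\end{proof}

\section{Conclusions}

The expected number of comparisons needed to find a majority is $7n/6-\Theta(\sqrt n)$ without error, and $7n/6-\Theta(\sqrt n+n/\gamma)$ with error $n^{-\gamma}$ for any $\gamma\ge1$. We have not determined the constants hidden in these bounds. Since block sizes are powers of two, it is not clear that $(7n/6-R_0(n))/\sqrt n$ converges. For a constant error probability, Theorem~\ref{thm:mc} shows that the leading coefficient is smaller than $7/6$, but we do not know its value.

\end{document}
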